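\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\DeclareMathOperator{\tower}{tower}
\numberwithin{equation}{section}

\title{The complexity of finding a small regular partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox, Lov\'asz and Zhao showed that if an $n$-vertex graph has an $\epsilon$-regular partition with $k$ parts, then a $(1+\alpha)\epsilon$-regular partition with $k$ parts can be found deterministically in time $2^{2^{(k/\alpha\epsilon)^{O(1)}}}n^2$. We first reduce the running time to $(k/\alpha\epsilon)^{O(1)}n^2+(2k)^{k(\alpha\epsilon)^{-O(1)}}$. One ingredient is a weak regularity lemma for small sets. We then show that, under the Exponential Time Hypothesis, the dependence on $k$ is optimal up to polylogarithmic factors in the exponent. The lower bound holds for every fixed $0<\alpha<1$, and for $\epsilon$ as large as a constant times $(\log^*k)^{-2}$.
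\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} describes every large graph by a bounded number of pieces, most of which look random. We recall the definitions. For vertex subsets $X,Y$ of a graph, $e(X,Y)$ counts the adjacent pairs in $X\times Y$, and $d(X,Y)=e(X,Y)/(|X||Y|)$. We call $(X,Y)$ \emph{$\epsilon$-regular} if $|d(U,W)-d(X,Y)|<\epsilon$ whenever $U\subseteq X$ and $W\subseteq Y$ satisfy $|U|\ge\epsilon|X|$ and $|W|\ge\epsilon|Y|$. A vertex partition $V_1,\dots,V_k$ is \emph{equitable} if its part sizes differ by at most one. Such a partition is \emph{$\epsilon$-regular} if at most $\epsilon k^2$ of the $k^2$ ordered pairs $(V_i,V_j)$ fail to be $\epsilon$-regular. The lemma provides such a partition with at most $\tower(\epsilon^{-O(1)})$ parts, where $\tower(h)$ is a tower of $h$ twos. Gowers \cite{Gow} proved that a bound of this shape is necessary.

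Alon, Duke, Lefmann, R\"odl and Yuster \cite{ADLRY} showed that checking the regularity of a given partition is co-NP-complete, and that some regular partition can nevertheless be found in polynomial time. Kohayakawa, R\"odl and Thoma \cite{KRT} reduced the time to $O_\epsilon(n^2)$. These algorithms may return a tower-type number of parts even when very few would do. Fischer, Matsliah and Shapira \cite{FMS} addressed this with a randomized algorithm that finds a $2\epsilon$-regular partition with at most $k$ parts whenever an $\epsilon$-regular one with $k$ parts exists. Fox, Lov\'asz and Zhao \cite[Theorem 1.1]{FLZ17} gave a deterministic algorithm, and replaced the factor $2$ by $1+\alpha$ for any $\alpha>0$. Its running time is
\[
O\bigl(2^{2^{(k/\alpha\epsilon)^{O(1)}}}n^2\bigr).
\]

Their algorithm starts from a cut decomposition in the sense of Frieze and Kannan \cite{FK}. This step was corrected and made faster in \cite{FLZ19}, and Ivan and Vladu \cite{IV} have recently improved it further. These advances do not remove the double exponential, which also arises from trying all ways of distributing the exponentially many cells of the decomposition among the $k$ parts. We know of no later improvement of this bound, and of no lower bound in terms of $k$.

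Our first result replaces the double exponential by a single exponential whose exponent is nearly linear in $k$, and which no longer multiplies $n^2$. The graph need not be promised to have a regular partition.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that takes $0<\epsilon,\alpha<1$, a graph $G$ on $n$ vertices and a positive integer $k\le n$, runs in time
\[
(k/\alpha\epsilon)^{O(1)}\,n^2+(2k)^{k(\alpha\epsilon)^{-O(1)}},
\]
and does one of the following:
\begin{enumerate}
\item outputs an equitable $(1+\alpha)\epsilon$-regular partition of $G$ into $k$ parts;
\item correctly reports that $G$ has no equitable $\epsilon$-regular partition into $k$ parts.
\end{enumerate}
\end{theorem}

One might hope for a running time polynomial in $k$. Our second result rules this out under standard assumptions. The Exponential Time Hypothesis (ETH) asserts that satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time $2^{o(M)}$; see \cite{IPZ}. Gap-ETH \cite{Din16,MR} asserts the same for distinguishing satisfiable formulas from those in which every assignment violates some fixed fraction of the clauses. We write $\log^*$ for the iterated logarithm.

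\begin{theorem}\label{thm:hard}
There are absolute constants $c,C>0$ with the following property. Fix $0<\alpha<1$ and a polynomial-time computable $\epsilon=\epsilon(k)$ with $1/k\le\epsilon\le c(\log^*k)^{-2}$ for large $k$. Given $k$ and a graph $G$ on $k^{O(1)}$ vertices, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item $G$ has an equitable partition into $k$ parts in which all pairs are $\epsilon$-regular;
\item $G$ has no equitable $(1+\alpha)\epsilon$-regular partition into $k$ parts.
\end{enumerate}
Under ETH this cannot be done in time $2^{k/(\log k)^C}$. Under Gap-ETH, for a suitable $c$, it cannot be done in time $2^{o(k)}$. The same lower bounds apply to finding an equitable $(1+\alpha)\epsilon$-regular partition into $k$ parts, given that {\rm(1)} holds.
\end{theorem}

In particular, ETH excludes the running time $2^{k^{1-\delta}F(1/\epsilon)}n^{O(1)}$ for every fixed $\delta>0$ and $\alpha\in(0,1)$, even when $F(x)=\tower(c'\sqrt x)$ for a small constant $c'>0$. An upper bound on $\epsilon$ of the above kind is natural. If $k\ge\tower(\epsilon^{-C'})$ for a large constant $C'$, and $n$ is large, then randomly subdividing a regular partition shows that case (2) never occurs.

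\begin{remark}
The term $n^2$ in Theorem~\ref{thm:alg} is needed when $\epsilon\le1/10$ and $n$ is large. Suppose that an algorithm reads $o(n^2)$ entries of the empty graph and outputs a partition. Let $S$ contain half of each part, and turn all unread pairs inside $S$ into edges. The output stays the same, but most of its pairs are now irregular.
\end{remark}

\begin{remark}
Our bounds do not meet exactly. We do not know whether the factor $\log k$ in the exponent of Theorem~\ref{thm:alg} can be removed, and we have not optimized the power of $\alpha\epsilon$.
\end{remark}

In Section~\ref{sec:weak} we compress $G$ to a weighted graph on $2^{k\log(2k)(\alpha\epsilon)^{-O(1)}}$ vertices. In Section~\ref{sec:search} we search the fractional partitions of a weighted graph by guessing only $(\alpha\epsilon)^{-O(1)}$ vertices from each part. Guessing a labelled sample is an idea from \cite{AKK,GGR}; the point here is that each guessed vertex costs only $(\alpha\epsilon)^{-O(1)}\log(2k)$ bits. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Running times refer to a random access machine with words of logarithmic length.

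\section{Weak regularity for small sets}\label{sec:weak}

For a signed measure $\mu$ and a function $h$ on a finite set, put $\mu(h)=\sum_v\mu(v)h(v)$. For a matrix $A$, put $A\nu(v)=\sum_wA(v,w)\nu(w)$ and $A(\mu,\nu)=\mu(A\nu)$. Each of our finite sets carries a reference probability measure $\pi$, which is uniform unless we say otherwise. A probability measure $\mu$ is \emph{$\kappa$-spread} if $\mu\le\kappa\pi$ pointwise. An example is the uniform measure on a set containing at least a $1/\kappa$ fraction of the points.

Let $A$ be the adjacency matrix of $G$, and let $V=V(G)$. For a finite set $\Sigma$, let $A^*$ be the matrix on $V^*=V\times\Sigma$ given by $A^*((v,\sigma),(w,\tau))=A(v,w)$. For a partition $\cC$ of $V^*$, let $A^*_\cC$ be obtained by averaging $A^*$ over each pair of classes.

\begin{theorem}\label{thm:weak}
Let $\kappa\ge2$ and $0<\eta<1/2$. In time $(\kappa/\eta)^{O(1)}n^2$ one can deterministically find a set $\Sigma$ of size $(\kappa/\eta)^{O(1)}$ and a partition $\cC$ of $V\times\Sigma$ into at most $(\kappa/\eta)^{O(\kappa/\eta^2)}$ classes, such that
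\[
|A^*(\mu,\nu)-A^*_\cC(\mu,\nu)|\le\eta\qquad\text{for all $\kappa$-spread $\mu,\nu$.}
\]
\end{theorem}

The Frieze--Kannan lemma, applied with error $\eta/\kappa^2$, gives this conclusion with $2^{O(\kappa^4/\eta^2)}$ classes. That is too many for our purposes. Instead we classify vertices by their adjacencies to a sample, as in \cite{Tao}.

We first select the columns of $A$ from which the sample is drawn. The method is the repeated halving of Chazelle and Matou\v sek \cite{CM}; see \cite{KL} for its use with covariance matrices. Norms and inner products are those of $L^2(V)$ with the uniform probability measure. Let $a_w=A(\cdot,w)$ and $Sf=\EE_w f(w)a_w$.

\begin{lemma}\label{lem:columns}
Let $N\ge2$ be a power of two. In time $O(Nn^2)$ one can find $b_1,\dots,b_N\colon V\to\{0,1\}$ such that, for every $f\in L^2(V)$, there are $g\in\mathbb R^N$ and $e\in L^2(V)$ with
\[
Sf=\frac1N\sum_tg_tb_t+e,\qquad\frac1N\sum_tg_t^2\le2\|f\|^2,\qquad\|e\|^2\le O(N^{-1/2})\|f\|^2.
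\]
\end{lemma}

\begin{proof}
List the columns $a_w$, and append zero functions until the list has length $2^L$, where $n\le2^L<2n$. To each entry $b$ attach the operator $b\otimes b\colon f\mapsto\langle b,f\rangle b$. These operators have Hilbert--Schmidt norm at most $1$, and their inner products $\langle b,b'\rangle^2$ take time $O(n)$ to compute.

If $2^L\le N$, repeat each entry $N/2^L$ times. Otherwise halve the list until it has length $N$, as follows. When the length is $2^j$, split the list into batches of size $s_j=\min\{2^j,N2^{\lfloor(L-j)/2\rfloor}\}$. Pair up the entries of a batch, and let $u_1,\dots,u_{s_j/2}$ be the differences of the paired operators. Choose signs one at a time, so that each $\pm u_l$ has nonpositive inner product with the sum of its predecessors. Then $\|\sum_l\pm u_l\|_{\rm HS}^2\le2s_j$. From each pair, keep the entry that received a positive sign. This changes the average operator by at most $\sqrt{2/s_j}$.

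The total change is at most $\sum_j\sqrt{2/s_j}=O(N^{-1/2})$. The total time is $O(\sum_j2^js_jn)=O(Nn^2)$.

Let $b_1,\dots,b_N$ be the final list. The initial average is $(n/2^L)SS^*$, so in the positive semidefinite order
\[
SS^*\le\frac2N\sum_tb_t\otimes b_t+\delta I,\qquad\delta=O(N^{-1/2}).
\]
The right side equals $RR^*$, where $R(g,e)=\frac{\sqrt2}{N}\sum_tg_tb_t+\sqrt\delta\,e$ and $\|(g,e)\|^2=\frac1N\sum_tg_t^2+\|e\|^2$. Comparing support functions shows that the image of the unit ball under $S$ lies in the image of the unit ball under $R$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Put $\beta=\eta/(16\kappa)$ and $m=\lceil2048\kappa/\eta^2\rceil$. Apply Lemma~\ref{lem:columns} with a sufficiently large $N=(\kappa/\eta)^{O(1)}$, and identify $[N]$ with the field $\FF_N$.

We use the median-of-averages sampler of Bellare, Goldreich and Goldwasser \cite{BGG}. Fix distinct $z_1,\dots,z_m\in\FF_N$. A \emph{seed} $(u,u')\in\FF_N^2$ selects the indices $u+z_lu'$ for $l\in[m]$. These are uniform and pairwise independent when the seed is uniform. Place an explicit constant-degree expander \cite{GG} on the $N^2$ seeds, and let $\Sigma$ be the set of walks with $\ell$ vertices. By the Chernoff bound for expander walks \cite{Gil}, there is an odd $\ell=O(\log(1/\beta))$ with the following property: for any set of at most a quarter of the seeds, at most a $\beta$ fraction of the walks spend more than half their time in that set. We have $|\Sigma|=N^22^{O(\ell)}=(\kappa/\eta)^{O(1)}$.

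Classify $(v,\sigma)$ according to $\sigma$ and the bits $b_t(v)$, where $t$ runs over the $m\ell$ indices selected by the seeds of $\sigma$. There are at most $|\Sigma|2^{m\ell}$ classes, and the running time is as claimed.

Let $\nu$ be $\kappa$-spread, and let $h=A^*\nu$. Then $h(v,\sigma)=Sf(v)$, where $f$ is the density of the marginal of $\nu$ on $V$. Since $0\le f\le\kappa$ and $\EE f=1$, we have $\|f\|^2\le\kappa$. Take $g$ and $e$ from Lemma~\ref{lem:columns}. By the choice of $N$ and Markov's inequality, $|e(v)|\le\eta/16$ for all but a $\beta$ fraction of the vertices.

Fix $v$. The function $t\mapsto g_tb_t(v)$ has mean $Sf(v)-e(v)$ and variance at most $2\kappa$. By Chebyshev's inequality, its average over the indices of a seed is within $\eta/16$ of the mean for at least three quarters of the seeds. Let $\tilde h(v,\sigma)$ be the median of these averages along the walk $\sigma$, truncated to $[0,1]$. Then $\tilde h$ is constant on each class, and
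\[
|h-\tilde h|\le\eta/8+1_E
\]
for a set $E\subseteq V^*$ of density at most $2\beta$.

Let a bar denote averaging over classes. Then also $|\bar h-\tilde h|\le\eta/8+\overline{1_E}$. Hence every $\kappa$-spread $\mu$ satisfies
\[
|A^*(\mu,\nu)-A^*(\bar\mu,\nu)|=|\mu(h-\bar h)|\le\eta/4+4\beta\kappa=\eta/2.
\]
The measure $\bar\mu$ is again $\kappa$-spread, so by symmetry $|A^*(\bar\mu,\nu)-A^*(\bar\mu,\bar\nu)|\le\eta/2$. Finally, $A^*(\bar\mu,\bar\nu)=A^*_\cC(\mu,\nu)$.
\end{proof}

\section{Searching over fractional partitions}\label{sec:search}

In this section $\Omega$ is a finite set with a positive reference measure $\pi$, and $B\colon\Omega\times\Omega\to[0,1]$ is symmetric. Fix rationals $0<\rho\le1$ and $0<\eta<1/2$, and an integer
\[
q\ge\bigl(24/(\rho^2\eta)\bigr)^2
\]
such that $\rho q$ is an integer. For probability measures, write $\mu'\sqsubseteq\mu$ if $\mu'\le\mu/\rho$. This is the fractional version of a subset of relative size at least $\rho$. The \emph{deviation} of a pair of probability measures is
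\[
D(\mu,\nu)=D_B(\mu,\nu)=\max_{\mu'\sqsubseteq\mu,\ \nu'\sqsubseteq\nu}|B(\mu',\nu')-B(\mu,\nu)|.
\]
It is symmetric in $\mu$ and $\nu$. We first bound the effect of changing one argument. We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:perturb}
Let $\mu,\tilde\mu,\nu$ be probability measures, and let $E$ be a set whose convex hull is $\{\nu':\nu'\sqsubseteq\nu\}$. Suppose that $|(\mu-\tilde\mu)((B\nu'-\lambda)_+)|\le t$ for all $\nu'\in E$ and $\lambda\in[0,1]$. Then $|D(\mu,\nu)-D(\tilde\mu,\nu)|\le3t/\rho$. In particular, this holds with $t=\|\mu-\tilde\mu\|_1$.
\end{lemma}

\begin{proof}
In the definition of $D$ we may restrict $\nu'$ to $E$. For $h\colon\Omega\to[0,1]$ we have
\begin{equation}\label{eq:quantile}
\max_{\mu'\sqsubseteq\mu}\mu'(h)=\min_{\lambda\in[0,1]}\Bigl(\lambda+\frac{\mu((h-\lambda)_+)}{\rho}\Bigr),\qquad
\min_{\mu'\sqsubseteq\mu}\mu'(h)=\max_{\lambda\in[0,1]}\Bigl(\lambda-\frac{\mu((\lambda-h)_+)}{\rho}\Bigr),
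\end{equation}
with the optima attained at quantiles of $h$. Take $h=B\nu'$, and note that $(\lambda-h)_+=(h-\lambda)_+-h_++\lambda$. Replacing $\mu$ by $\tilde\mu$ therefore changes both quantities in \eqref{eq:quantile} by at most $2t/\rho$. Since $\nu$ lies in the convex hull of $E$, it changes $B(\mu,\nu)$ by at most $t$.
\end{proof}

For a tuple $x$ of points of $\Omega$, let $\hat x$ be its empirical measure. The next lemma is a one-sided relative of the sampling theorem for the cut norm \cite{AFKK}.

\begin{lemma}\label{lem:sample}
Let $\mu,\nu$ be probability measures, and let $x$ consist of $Q$ independent samples from $\mu$. Then
\[
\EE\max_{\nu'\sqsubseteq\nu,\ \lambda\in[0,1]}\bigl|(\hat x-\mu)((B\nu'-\lambda)_+)\bigr|\le\frac{8}{\rho\sqrt Q}.
\]
Consequently, $\EE|D(\hat x,\nu)-D(\mu,\nu)|\le\eta$ when $Q=q$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_Q$ be independent random signs. Symmetrization bounds the left side by $2\,\EE\max|\frac1Q\sum_l\sigma_l(B\nu'(x_l)-\lambda)_+|$. By the contraction principle \cite[Theorem 4.12]{LT}, removing a $1$-Lipschitz function that vanishes at $0$ from such an expression costs at most a factor $2$. As $\nu'\le\nu/\rho$, we obtain the bound
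\[
\frac4\rho\sum_w\nu(w)\,\EE\Bigl|\frac1Q\sum_l\sigma_lB(x_l,w)\Bigr|+4\,\EE\Bigl|\frac1Q\sum_l\sigma_l\Bigr|\le\frac8{\rho\sqrt Q}.
\]
The second assertion follows from Lemma~\ref{lem:perturb} and the choice of $q$.
\end{proof}

For $y\in\Omega^q$, the measures $\nu'\sqsubseteq\hat y$ form the convex hull of the measures $\hat y_I$, where $y_I$ runs over the subtuples of length $\rho q$. Define
\[
\cF_y=\bigl\{(B\hat y_I-\lambda)_+:|I|=\rho q,\ \lambda\in\{0,\tfrac1q,\dots,1\}\bigr\},\qquad|\xi|_y=\max_{\psi\in\cF_y}|\xi(\psi)|.
\]
Then $|\cF_y|\le4^q$, and Lemma~\ref{lem:perturb} gives
\begin{equation}\label{eq:finite}
|D(\mu,\hat y)-D(\tilde\mu,\hat y)|\le\frac3\rho\Bigl(|\mu-\tilde\mu|_y+\frac1q\Bigr).
\end{equation}

For $k$-tuples $\bmu=(\mu_1,\dots,\mu_k)$ and $\bmu'$ of probability measures, put
\[
\Delta_y(\bmu,\bmu')=\frac1k\sum_i|\mu_i-\mu_i'|_y,\qquad\Delta(\bmu,\bmu')=\max_\Pi\EE_{y\sim\Pi}\Delta_y(\bmu,\bmu').
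\]
Here $\Pi$ ranges over the probability measures on $\Omega^q$ with $\Pi\le(2k)^q\pi^q$. Clearly $\Delta$ satisfies the triangle inequality. As in \eqref{eq:quantile},
\begin{equation}\label{eq:dual}
\Delta=\min_{t\in[0,1]}\bigl(t+(2k)^q\,\EE_{y\sim\pi^q}(\Delta_y-t)_+\bigr).
\end{equation}
This distance controls the deviations of most pairs.

\begin{lemma}\label{lem:hybrid}
If all $\mu_i$ and $\mu_i'$ are $2k$-spread, then
\[
\frac1{k^2}\sum_{i,j}|D(\mu_i,\mu_j)-D(\mu_i',\mu_j')|\le\frac6\rho\Delta(\bmu,\bmu')+5\eta.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be $2k$-spread, so that $\nu^q$ is an admissible choice of $\Pi$. Replace $\nu$ by $\hat y$ with $y\sim\nu^q$. By Lemma~\ref{lem:sample} and \eqref{eq:finite},
\[
\frac1k\sum_i|D(\mu_i,\nu)-D(\mu_i',\nu)|\le2\eta+\frac3\rho\Bigl(\Delta(\bmu,\bmu')+\frac1q\Bigr).
\]
Use this with $\nu=\mu_j$ to change the first argument, and then with $\nu=\mu_i'$ to change the second. Note that $6/(\rho q)\le\eta$.
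\end{proof}

A \emph{fractional partition} is a $k$-tuple $\bmu$ of probability measures with $\frac1k\sum_i\mu_i=\pi$. Its members are $k$-spread. We now construct a small net for the set of fractional partitions.

\begin{proposition}\label{prop:list}
One can deterministically compute a list of fractional partitions such that every fractional partition $\bmu^*$ satisfies $\Delta(\bmu,\bmu^*)\le8\eta$ for some $\bmu$ in the list. The running time is $|\Omega|^{O(q)}(2k)^{O(kq^2/\eta^2)}$ times a polynomial in the bit length of the entries of $B$ and $\pi$.
\end{proposition}

\begin{proof}
Put
\[
Q=\lceil q/\eta^2\rceil,\qquad N=\bigl\lceil2k\,\eta^{-2}(2k)^{2q}(4^q+1)^2\bigr\rceil=(2k)^{O(q)}.
\]
Choose a prime $p$ between $\max\{N,2|\Omega|\}$ and twice that number. Choose a map $\tau\colon\FF_p\to\Omega$ under which the uniform measure has image $\pi'\ge\pi/2$. Such a map exists because $\sum_v\lceil p\pi(v)/2\rceil\le p$.

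The algorithm runs over all $(a,b)\in\FF_p^2$ and forms the \emph{pool} of points $z_l=\tau(a+lb)$ for $l\in[N]$. It then runs over all choices of $Q$-tuples $x^1,\dots,x^k$ of points of the pool. For each choice, it adds to the list a fractional partition $\bmu$ minimizing $\Delta(\bmu,\hat{\boldsymbol x})$, where $\hat{\boldsymbol x}=(\hat x^1,\dots,\hat x^k)$.

There are at most $p^2N^{kQ}$ choices. By \eqref{eq:dual}, each minimization is a linear program, with auxiliary variables for $t$, for each $|\mu_i-\hat x^i|_y$ and for each $(\Delta_y-t)_+$. Its size is polynomial in $k$, $4^q$ and $|\Omega|^q$. This gives the running time.

For correctness, it suffices to find a choice with $\Delta(\hat{\boldsymbol x},\bmu^*)\le4\eta$. The minimizer is then also within $4\eta$ of $\hat{\boldsymbol x}$.

First take $(a,b)$ at random. The $z_l$ are pairwise independent with distribution $\pi'$. Put
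\[
\xi_i=\frac1N\sum_l\frac{\mu_i^*(z_l)}{\pi'(z_l)}\,\delta_{z_l}.
\]
For each $\psi\colon\Omega\to[0,1]$, the variable $\xi_i(\psi)$ has mean $\mu_i^*(\psi)$ and variance at most $2k/N$. Let $\tilde\mu_i$ be $\xi_i$ normalized to have mass one, or $\delta_{z_1}$ if $\xi_i=0$. Then $|\tilde\mu_i(\psi)-\xi_i(\psi)|\le|1-\xi_i(1)|$. Summing over $\cF_y$ gives $\EE\Delta_y(\tilde\bmu,\bmu^*)\le(4^q+1)\sqrt{2k/N}$ for every $y$. Taking $t=0$ in \eqref{eq:dual}, we get $\EE\Delta(\tilde\bmu,\bmu^*)\le\eta$. Fix $(a,b)$ with $\Delta(\tilde\bmu,\bmu^*)\le\eta$.

Now sample the entries of each $x^i$ independently from $\tilde\mu_i$, which is supported on the pool. For fixed $y$, Lemma~\ref{lem:sample} with $\nu=\hat y$ gives $\EE\Delta_y(\hat{\boldsymbol x},\tilde\bmu)\le\eta$. Changing one of the $kQ$ entries changes $\Delta_y$ by at most $1/(kQ)$. By McDiarmid's inequality,
\[
\PP\bigl(\Delta_y(\hat{\boldsymbol x},\tilde\bmu)>2\eta\bigr)\le e^{-2\eta^2kQ}\le e^{-2kq}\le\eta(2k)^{-q}.
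\]
Since $\Delta_y\le1$, taking $t=2\eta$ in \eqref{eq:dual} gives $\EE\Delta(\hat{\boldsymbol x},\tilde\bmu)\le3\eta$. So some choice satisfies $\Delta(\hat{\boldsymbol x},\bmu^*)\le4\eta$.
\end{proof}

\section{Finding a regular partition}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. If $(1+\alpha)\epsilon\ge1$, then any equitable partition will do. So assume that $(1+\alpha)\epsilon<1$, which implies $\alpha\epsilon<1/2$. Choose a rational $\rho\in[(1+\alpha/2)\epsilon,(1+\alpha)\epsilon]$ with denominator $O(1/\alpha\epsilon)$, and put
\[
\eta=1/\lceil300\alpha^{-2}\epsilon^{-3}\rceil,\qquad\kappa=2k/\rho.
\]
Take $q=(\alpha\epsilon)^{-O(1)}$ as in Section~\ref{sec:search}. We write $K$ for any quantity bounded by $(2k)^{k(\alpha\epsilon)^{-O(1)}}$. We may assume that
\begin{equation}\label{eq:nlarge}
n\ge k(\alpha\epsilon)^{-C_0}
\end{equation}
for a large absolute constant $C_0$. Otherwise we can try all partitions and all pairs of subsets in time $K$.

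Let $X,Y$ be parts of an equitable partition into $k$ parts, and let $u_X,u_Y$ be their uniform measures. These measures are $2k$-spread, and they have the following two properties.
\begin{itemize}
\item[(a)] If $D_A(u_X,u_Y)<(1+\alpha)\epsilon$, then $(X,Y)$ is $(1+\alpha)\epsilon$-regular.
\item[(b)] If $(X,Y)$ is $\epsilon$-regular, then $D_A(u_X,u_Y)<\epsilon$.
\end{itemize}
Property (a) holds because $\rho\le(1+\alpha)\epsilon$. For (b), note that $\rho|X|\ge\lceil\epsilon|X|\rceil$ by \eqref{eq:nlarge}. Hence every $\mu'\sqsubseteq u_X$ is a convex combination of uniform measures on subsets of size $\lceil\epsilon|X|\rceil$, and likewise for $Y$.

\subsection{The reduced graph}
Apply Theorem~\ref{thm:weak}, and let $\Omega$ be the set of nonempty classes. Then $|\Omega|\le\min\{K,n|\Sigma|\}$. Give each class its relative size as its measure $\pi$, and let $B$ record the average of $A^*$ on each pair of classes.

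A measure $\mu$ on $V^*$ has images $\mu_V$ on $V$ and $\mu_\Omega$ on $\Omega$. Under either projection, the measures $\mu'\sqsubseteq\mu$ map onto the corresponding set of measures for the image of $\mu$. If $\mu$ is $2k$-spread, then all these $\mu'$ are $\kappa$-spread. Theorem~\ref{thm:weak} therefore gives
\begin{equation}\label{eq:transfer}
|D_A(\mu_V,\nu_V)-D_B(\mu_\Omega,\nu_\Omega)|\le2\eta\qquad\text{for all $2k$-spread $\mu,\nu$ on $V^*$.}
\end{equation}

For $\mu$ on $V$, distribute each $\mu(v)$ evenly over $\{v\}\times\Sigma$, and let $\mu^\dn$ be the image on $\Omega$. For $\mu$ on $\Omega$, distribute the mass of each class evenly over that class, and let $\mu^\up$ be the image on $V$. Both operations preserve fractional partitions and the property of being $2k$-spread. By \eqref{eq:transfer}, each changes the deviation of a pair of $2k$-spread measures by at most $2\eta$.

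The following lemma converts fractional partitions into ordinary ones. Its proof uses Raghavan's method of pessimistic estimators \cite{Rag}.

\begin{lemma}\label{lem:round}
Let $\bmu$ be a fractional partition of $V$ whose entries have $K\log n$ bits. In time $Kn(\log n)^{O(1)}$ one can find an equitable partition $V_1,\dots,V_k$ whose uniform measures $\bu$ satisfy $\Delta(\bu^\dn,\bmu^\dn)\le4\eta$.
\end{lemma}

\begin{proof}
For $\psi$ on $\Omega$, let $\psi'(v)$ be the average over $\sigma$ of the value of $\psi$ on the class of $(v,\sigma)$. Then $\mu^\dn(\psi)=\mu(\psi')$. Let $\Psi$ consist of the tuples $(\psi_1,\dots,\psi_k)$ for which there is a $y\in\Omega^q$ such that every $\psi_i$ lies in $\{\pm\psi':\psi\in\cF_y\}\cup\{\pm1\}$. Then $|\Psi|\le|\Omega|^q(2\cdot4^q+2)^k\le K$. Since also $|\Omega|\le n|\Sigma|$, assumption \eqref{eq:nlarge} gives $\ln(2|\Psi|)\le\eta^2n/16$.

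For each $v$, the numbers $\phi_i(v)=n\mu_i(v)/k$ sum to one. For each tuple in $\Psi$, put
\[
Z_v(i)=\psi_i(v)-\sum_j\phi_j(v)\psi_j(v)\in[-2,2].
\]
This has mean zero when $i$ is drawn from $\phi(v)$. We can therefore choose labels $i(v)$ one at a time so that the sum
\[
\sum_{\Psi}\ \prod_{v\text{ labelled}}\bigl(1+\eta Z_v(i(v))/8\bigr)
\]
never increases. All terms are positive, so computing with $O(\log(n|\Psi|))$ significant bits keeps the final sum below $2|\Psi|$. Using $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, we conclude that $\sum_vZ_v(i(v))\le\eta n$ for every tuple in $\Psi$.

Let $W_i$ be the set of vertices with label $i$, and let $\xi_i=\frac kn1_{W_i}$. The last inequality says that $\frac1k\sum_i(\xi_i-\mu_i)(\psi_i)\le\eta$. Hence
\[
\frac1k\sum_i|\xi_i^\dn-\mu_i^\dn|_y\le\eta\quad\text{for every $y$,}\qquad\text{and}\qquad\sum_i\Bigl||W_i|-\frac nk\Bigr|\le\eta n.
\]
Move vertices to obtain an equitable partition with $\sum_i|V_i\triangle W_i|\le\eta n+k$. Then $\frac1k\sum_i\|u_i-\xi_i\|_1\le\eta+2k/n\le3\eta$. So $\Delta_y(\bu^\dn,\bmu^\dn)\le4\eta$ for every $y$.
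\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute $\Omega$, $\pi$, $B$ and the list of Proposition~\ref{prop:list}. For each $\bmu$ in the list, apply Lemma~\ref{lem:round} to $\bmu^\up$. This gives an equitable partition with uniform measures $\bu$. Compute
\[
\tilde D_{ij}=\EE_{y\sim(u_j^\dn)^q}\,D_B(u_i^\dn,\hat y)\qquad(i,j\in[k]).
\]
If at most $(1+\alpha)\epsilon k^2$ pairs have $\tilde D_{ij}\ge(1+\alpha/2)\epsilon$, output this partition and stop. If the list is exhausted, report that there is no equitable $\epsilon$-regular partition with $k$ parts.

We first bound the running time. The reduced graph takes time $(k/\alpha\epsilon)^{O(1)}n^2$, and the list has at most $K$ members. Each $\tilde D_{ij}$ is computed by running over $y$ and its subtuples and using \eqref{eq:quantile}. Everything after the reduced graph thus takes time $Kn(\log n)^{O(1)}\le O(n^2)+K^{O(1)}$, as required.

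By Lemma~\ref{lem:sample} and \eqref{eq:transfer}, every pair satisfies
\[
|\tilde D_{ij}-D_A(u_i,u_j)|\le3\eta\le\alpha\epsilon/2.
\]
So by (a), any partition that we output is $(1+\alpha)\epsilon$-regular.

It remains to show that we output a partition whenever $G$ has an equitable $\epsilon$-regular partition $V_1^*,\dots,V_k^*$. Let $\bu^*$ be its tuple of uniform measures. Start from the measures $\frac kn1_{V_i^*}$, and transfer mass from those of total mass above one to those of total mass below one. This gives a fractional partition $\bmu^*$ of $V$ with $\|\mu_i^*-u_i^*\|_1\le2k/n\le2\eta$. Let $\bmu$ be a member of the list with $\Delta(\bmu,\bmu^{*\dn})\le8\eta$, and let $\bu$ be obtained from $\bmu^\up$ as above.

Write $D(\bmu)$ for the $k\times k$ matrix with entries $D(\mu_i,\mu_j)$, and consider the sequence
\[
D_A(\bu^*),\quad D_A(\bmu^*),\quad D_B(\bmu^{*\dn}),\quad D_B(\bmu),\quad D_A(\bmu^\up),\quad D_B(\bmu^{\up\dn}),\quad D_B(\bu^\dn),\quad\tilde D.
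\]
Measure the distance between two matrices by the average absolute difference of their entries. The first step is at most $12\eta/\rho$ by Lemma~\ref{lem:perturb}. The second, fourth and fifth are each at most $2\eta$ by \eqref{eq:transfer}. The third and sixth are at most $48\eta/\rho+5\eta$ and $24\eta/\rho+5\eta$ by Lemma~\ref{lem:hybrid}. The last is at most $\eta$ by Lemma~\ref{lem:sample}. The total is at most $101\eta/\rho\le\alpha^2\epsilon^2/2$.

By Markov's inequality, at most $\alpha\epsilon k^2$ pairs have $|\tilde D_{ij}-D_A(u_i^*,u_j^*)|\ge\alpha\epsilon/2$. By (b), at most $\epsilon k^2$ pairs have $D_A(u_i^*,u_j^*)\ge\epsilon$. All other pairs have $\tilde D_{ij}<(1+\alpha/2)\epsilon$, so this partition passes the test.
\end{proof}

\section{Hardness of finding a regular partition}\label{sec:hard}

In this section, whose notation is independent of the previous ones, we prove Theorem~\ref{thm:hard}. We build a graph in which a regular partition must group certain blocks of vertices according to a nearly perfect matching of a hypergraph. We use the PCP theorem in the following form. It is due to Dinur \cite{Din07}, building on Ben-Sasson and Sudan \cite{BS}. The bound on occurrences comes from the linear-size reduction of \cite{PY}.

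\begin{theorem}\label{thm:pcp}
There are constants $\delta_0>0$ and $d_0$, and a polynomial-time map from 3-CNF formulas with $M$ clauses to 3-CNF formulas with at most $M(\log M)^{O(1)}$ clauses, in which each variable occurs at most $d_0$ times. Satisfiable formulas are mapped to satisfiable formulas. Unsatisfiable formulas are mapped to formulas in which every assignment violates at least a $\delta_0$ fraction of the clauses. \qed
\end{theorem}

\subsection{Matchings in hypergraphs}
Two distinct vertices of a hypergraph are \emph{adjacent} if they lie in a common edge. Let $\Gamma(x)$ consist of $x$ and the vertices adjacent to it.

\begin{lemma}\label{lem:hyper}
There are constants $r\ge4$ and $\delta>0$ such that a formula produced by Theorem~\ref{thm:pcp}, with $M'$ clauses, can be converted in polynomial time into an $r$-uniform hypergraph $H$ of bounded degree on $N=\Theta(M')$ vertices, where $r\mid N$, with the following properties.
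\begin{enumerate}
\item A vertex outside an edge $e$ is adjacent to at most one vertex of $e$.
\item If the formula is satisfiable, then $H$ has a perfect matching. Otherwise every matching misses at least $\delta N$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\max\{4,d_0+1\}$. We first construct a family of $r$-sets. For each clause $C$ and each variable $x$ of $C$, take elements $(C,x,0)$ and $(C,x,1)$. Give each clause $C$ a further $r-|C|$ private elements. Give each variable occurring in $d$ clauses a further $r-d$ private elements. The total number of elements is $r$ times the number of clauses and variables.

For each assignment $a$ of the variables of $C$ that satisfies $C$, take the set consisting of the private elements of $C$ and the elements $(C,x,a(x))$. For each variable $x$ and value $i$, take the set consisting of the private elements of $x$ and all the elements $(C,x,1-i)$. A satisfying assignment gives an exact cover. Conversely, a subfamily of disjoint sets defines a partial assignment. It satisfies every clause whose private elements, and those of its variables, are covered.

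Now replace each set $\{a_1,\dots,a_r\}$ by a gadget with $r^2$ new vertices $(i,j)\in[r]^2$. The edges of the gadget are the \emph{rows} $\{(i,j):j\in[r]\}$, the \emph{columns} $\{a_j\}\cup\{(i,j):i\ne j\}$, and the \emph{diagonal} $\{(i,i):i\in[r]\}$. This defines $H$. A matching that covers all new vertices of a gadget uses either all its rows, or its diagonal and all its columns. In the second case it covers $a_1,\dots,a_r$.

Thus an exact cover gives a perfect matching. Conversely, a matching that misses $u$ vertices gives disjoint sets that miss $O(u)$ elements, and hence an assignment that violates $O(u)$ clauses. This proves (2).

Any two edges of $H$ share at most one vertex. So a failure of (1) would give three edges that meet pairwise in three distinct vertices. They cannot all belong to one gadget, because its rows are pairwise disjoint, and so are its other edges. Hence one of the three belongs to a different gadget from the other two. That edge then contains two of the original elements, which is impossible.
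\end{proof}

Next we construct functions that vary little on edges but separate nonadjacent vertices. Coordinates with values $\pm2$ serve a similar purpose in the hardness results of \cite{CKL} for clustering in $\ell_\infty$.

\begin{lemma}\label{lem:tests}
There is a constant $\gamma>0$ such that one can compute in polynomial time functions $f_1,\dots,f_m\colon V(H)\to\{-2,\dots,2\}$, where $m=\Theta(N)$ is a power of two, with the following properties.
\begin{enumerate}
\item On each edge, every value of $f_t$ is within $1$ of the average of $f_t$ over that edge.
\item If $x\notin\Gamma(y)$, then $f_t(x)=2$ and $f_t(y)=-2$ for at least $\gamma m$ indices $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_x$ be $2$ at $x$, $1$ at the vertices adjacent to $x$, and $0$ elsewhere. Suppose that $x\notin\Gamma(y)$. We claim that $g_x$ and $g_x-g_y$ satisfy (1). By Lemma~\ref{lem:hyper}(1), their values on an edge containing $x$ are $(2,1,\dots,1)$ or $(2,0,1,\dots,1)$ in some order. The case of an edge containing $y$ is symmetric. On any other edge, the values are zero apart from at most one $1$ and at most one $-1$. The claim follows.

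Color $V(H)$ with a constant number $h$ of colors, where $h$ is a power of two, so that vertices of the same color are at distance at least $4$. Identify the vertices with distinct nonzero vectors of $\FF_2^d$, where $2^d=\Theta(N)$. For each ordered pair of colors $(i,j)$ and each linear functional $\phi$ on $\FF_2^d$, put
\[
S=\{x\text{ of color }i:\phi(x)=1\},\qquad T=\{y\text{ of color }j:\Gamma(y)\cap S=\emptyset\},
\]
and take the function $\sum_{x\in S}g_x-\sum_{y\in T}g_y$. This gives $m=h^22^d$ functions. An edge meets $\Gamma(x)$ for at most one $x\in S$, and it meets $\Gamma(y)$ for at most one $y\in T$. So (1) follows from the claim.

For (2), let $i$ and $j$ be the colors of $x$ and $y$. The set $\Gamma(y)$ contains at most one vertex $x'$ of color $i$, and $x'\ne x$. At least a quarter of the functionals have $\phi(x)=1$ and, if $x'$ exists, $\phi(x')=0$. For these we have $x\in S$ and $y\in T$, so the function takes the required values. Thus $\gamma=1/(4h^2)$ works.
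\end{proof}

\subsection{The construction}
We may assume that $N$ is large. The graph $G$ will contain a block $Y_t$ for each $f_t$, and we must prevent a regular partition from mixing these blocks. We do this with a sequence of layers, each exponentially finer than the one before. Forcing successive refinements in this way is the idea behind Gowers' lower bound \cite{Gow}; see also \cite{CF,MS}.

Define $m_0<\dots<m_s=m$ from the top down. Let $m_{j-1}$ be the least power of two that is at least $8\log_2m_j$, and stop on reaching $m_0\le64$. Then $s=O(\log^*m)$. A Hamming ball of radius $m_{j-1}/4$ occupies at most an $e^{-m_{j-1}/8}\le1/m_j$ fraction of $\{0,1\}^{m_{j-1}}$. So a greedy choice, which takes polynomial time, gives $m_j$ words of length $m_{j-1}$ at pairwise distance at least $m_{j-1}/4$.

Let $\ell$ be the power of two in $(m/2s,m/s]$. Note that $m_{s-1}\le\ell$. Put
\[
k=N/r+2m+s\ell=\Theta(N),\qquad\epsilon'=(1+\alpha)\epsilon,\qquad\zeta=(1-\alpha)\epsilon/10.
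\]
Choose a prime $p\ge(N/(\epsilon^2\zeta))^2$ of polynomial size, and put $b=rp^2$. Let $\lambda$ be a multiple of $1/p$ in $[\epsilon-4\zeta,\epsilon-3\zeta]$. The graph $G$ has $kb$ vertices, divided as follows.
\begin{itemize}
\item A set $X$, consisting of a block $X_x$ of size $b/r$ for each $x\in V(H)$.
\item A set $Z$ of size $mb$.
\item Layers $L_0,\dots,L_s$, where $|L_j|=\ell b$ for $j<s$ and $|L_s|=mb$. The layer $L_j$ consists of $m_j$ blocks of equal size. The blocks of $L_s$ are called $Y_1,\dots,Y_m$.
\end{itemize}

There are three kinds of edges. First, $X$ is complete to $Z$. Second, for $j\ge1$ we label the blocks of $L_j$ with the words chosen above. A block is complete to the $t$th block of $L_{j-1}$ if the $t$th bit of its word is $1$. Third, we label each $X_x$ bijectively, and each $Y_t$ in an $r$-to-one fashion, with the elements of $\FF_p^2$. With $\rho_{xt}=\lambda(2+f_t(x))$, we join $(u_1,u_2)\in X_x$ to $(v_1,v_2)\in Y_t$ when
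\[
u_1v_1+u_2+v_2\in\{0,1,\dots,\rho_{xt}p-1\}.
\]

A random vertex of $Y_t$ is adjacent to each $u\in X_x$ with probability $\rho_{xt}$. These events are independent for two vertices $u$ with different first coordinates. So its number of neighbors in a set $U\subseteq X_x$ has variance at most $p^3$. By the Cauchy--Schwarz inequality, for every $W\subseteq Y_t$,
\[
\bigl|e(U,W)-\rho_{xt}|U||W|\bigr|\le bp^{3/2}\le b^2/\sqrt p.
\]
Regard $f_t$ as a function on $X$ and sum over $x$. For all $U\subseteq X$ and $W\subseteq Y_t$ of size at least $\epsilon b$, we obtain
\begin{equation}\label{eq:quasi}
\bigl|d(U,W)-\lambda(2+\EE_{u\in U}f_t(u))\bigr|\le\zeta.
\end{equation}

\begin{lemma}\label{lem:yes}
If $H$ has a perfect matching, then $G$ has an equitable partition into $k$ parts in which all pairs are $\epsilon$-regular.
\end{lemma}

\begin{proof}
For each edge $e$ of the matching, take the part $P_e=\bigcup_{x\in e}X_x$. Cut $Z$ and each block of each layer into parts of size $b$. Every pair of parts is complete or empty, except for the pairs formed by some $P_e$ and some $Y_t$. Let $U\subseteq P_e$ and $W\subseteq Y_t$ have size at least $\epsilon b$. By Lemma~\ref{lem:tests}(1) and \eqref{eq:quasi}, we have $|d(U,W)-d(P_e,Y_t)|\le\lambda+2\zeta<\epsilon$.
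\end{proof}

\subsection{Recovering a matching}
Now fix any equitable $\epsilon'$-regular partition of $G$ into $k$ parts. Each part has size $b$. We take the constant $c$ in Theorem~\ref{thm:hard} sufficiently small; none of the requirements on $c$ involves $\alpha$.

Call a set \emph{large} if it has at least $\epsilon'b$ vertices, and call a pair of parts \emph{irregular} if it is not $\epsilon'$-regular. A pair $(P,Q)$ is irregular if there are large sets $U,U'\subseteq P$ and $W\subseteq Q$ with $d(U,W)-d(U',W)\ge2\epsilon'$. Moreover, for every $u>0$,
\begin{equation}\label{eq:count}
\text{at most $\epsilon'k^2/u$ parts are irregular with $u$ or more parts.}
\end{equation}

A vertex of a layer is \emph{light} if the intersection of its part with its block is not large. Put $\theta=64\epsilon'k^2/\ell^2$. Since $k/\ell=O(\log^*k)$, we have $\theta=O(c)$. In particular, we may assume that $\theta\le1/16$.

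\begin{lemma}\label{lem:layers}
In each layer, at most a $\theta$ fraction of the vertices are light.
\end{lemma}

\begin{proof}
The layer $L_0$ has at most $64$ blocks, so it has at most $64\epsilon'kb\le\theta\ell b$ light vertices. Now let $j\ge1$, and assume the claim for $L_{j-1}$.

Consider a part $P$ containing $wb$ light vertices of $L_j$, where $w\ge32\epsilon'$. Let $w_t^0b$ and $w_t^1b$ be the numbers of these vertices whose word has $t$th bit $0$ and $1$, respectively. Each block contributes fewer than $\epsilon'b$ of these vertices, and distinct words differ in at least a quarter of their bits. Hence
\[
\EE_t\,w_t^0w_t^1\ge\tfrac18(w^2-\epsilon'w)\ge w^2/16.
\]
Since $w_t^0w_t^1\le w^2/4$, at least an eighth of the indices $t$ have $w_t^0w_t^1\ge w^2/32$. For these indices, $w_t^0,w_t^1\ge w/32\ge\epsilon'$. So $P$ has one large subset that is complete to the $t$th block of $L_{j-1}$, and another that has no edges to that block.

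These blocks of $L_{j-1}$ contain at least $(\frac18-\theta)\ell b\ge\ell b/16$ vertices that are not light. Any part containing such a vertex has a large intersection with its block, and is therefore irregular with $P$. Thus $P$ is irregular with at least $\ell/16$ parts. By \eqref{eq:count}, there are at most $16\epsilon'k^2/\ell$ such parts $P$. So the number of light vertices of $L_j$ is at most
\[
16\epsilon'k^2b/\ell+32\epsilon'kb\le\theta\ell b\le\theta|L_j|.\qedhere
\]
\end{proof}

Say that a part \emph{selects} an edge $e$ of $H$ if it contains more than half of $X_x$ for every $x\in e$. Edges selected by different parts are disjoint.

\begin{lemma}\label{lem:no}
At least $N/r-O(\epsilon N)$ parts select an edge.
\end{lemma}

\begin{proof}
At least $m-\epsilon'k\ge m/2$ parts have a large intersection with $Z$. If both $P\cap X$ and $P\setminus X$ are large, then $P$ is irregular with all of them. By \eqref{eq:count}, there are $O(\epsilon N)$ such parts $P$. The parts for which $P\cap X$ is not large contain at most $\epsilon'kb$ vertices of $X$ in total. Hence at least $N/r-O(\epsilon N)$ parts satisfy $|P\setminus X|<\epsilon'b$.

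Let $P$ be one of them. Give each $x\in V(H)$ the weight $w(x)=|P\cap X_x|/b\le1/r$, so that the total weight exceeds $1-\epsilon'$. Put
\[
R=\sum_{x}\sum_{y\notin\Gamma(x)}w(x)w(y).
\]
Fix a constant $\beta>0$ with $3\beta+\sqrt\beta\max_x|\Gamma(x)|<1/(2r)$. We may assume that $\epsilon',\theta\le\gamma\beta/4$.

Suppose that $R<\beta$. By averaging, some $\Gamma(x)$ has weight at least $1-3\beta$. So the vertices of weight at least $\sqrt\beta$ have total weight more than $1-1/(2r)$. They are pairwise adjacent because $R<\beta$. By Lemma~\ref{lem:hyper}(1), they lie in a single edge $e$. Since all weights are at most $1/r$, every vertex of $e$ has weight more than $1/(2r)$. Thus $P$ selects $e$.

Suppose instead that $R\ge\beta$. By Lemma~\ref{lem:tests}(2),
\[
\EE_t\,w(f_t^{-1}(2))\,w(f_t^{-1}(-2))\ge\gamma\beta.
\]
So for at least $\gamma\beta m/2$ indices $t$, both factors are at least $\gamma\beta/2\ge\epsilon'$. For such $t$, the subsets $U$ and $U'$ of $P\cap X$ on which $f_t$ equals $2$ and $-2$ are large. By \eqref{eq:quasi}, every large $W\subseteq Y_t$ satisfies
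\[
d(U,W)-d(U',W)\ge4\lambda-2\zeta\ge4\epsilon-18\zeta\ge2\epsilon'.
\]
By Lemma~\ref{lem:layers}, these blocks $Y_t$ contain at least $\gamma\beta mb/4$ vertices that are not light. Hence $P$ is irregular with at least $\gamma\beta m/4$ parts. By \eqref{eq:count}, this case arises for only $O(\epsilon N)$ parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Starting from a formula with $M$ clauses, we have constructed in polynomial time an integer $k\le M(\log M)^{O(1)}$ and a graph $G$ on $k^{O(1)}$ vertices. If the formula is satisfiable, then Lemma~\ref{lem:yes} gives case (1).

From any equitable $\epsilon'$-regular partition into $k$ parts, Lemma~\ref{lem:no} yields in polynomial time a matching of $H$ that misses $O(\epsilon N)$ vertices. This is fewer than $\delta N$ when $c$ is small. By Lemma~\ref{lem:hyper}, an unsatisfiable formula therefore gives case (2). This proves NP-hardness.

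For a large enough constant $C$ we have $k/(\log k)^C=o(M)$, which gives the bound under ETH. Under Gap-ETH, we start from a formula that already has a constant gap, and apply only the reduction of \cite{PY} in place of Theorem~\ref{thm:pcp}. Then $k=O(M)$, which gives the second bound.

Finally, an algorithm that finds a partition in case (1) also distinguishes the two cases on our instances. We run it for its allotted time, and check whether the edges selected by its output form a matching that misses fewer than $\delta N$ vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLRY} N.~Alon, R.~A.~Duke, H.~Lefmann, V.~R\"odl and R.~Yuster, \emph{The algorithmic aspects of the regularity lemma}, J. Algorithms 16 (1994), 80--109.

\bibitem{AFKK} N.~Alon, W.~Fernandez de la Vega, R.~Kannan and M.~Karpinski, \emph{Random sampling and approximation of MAX-CSPs}, J. Comput. System Sci. 67 (2003), 212--243.

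\bibitem{AKK} S.~Arora, D.~Karger and M.~Karpinski, \emph{Polynomial time approximation schemes for dense instances of NP-hard problems}, J. Comput. System Sci. 58 (1999), 193--210.

\bibitem{BGG} M.~Bellare, O.~Goldreich and S.~Goldwasser, \emph{Randomness in interactive proofs}, Comput. Complexity 3 (1993), 319--354.

\bibitem{BS} E.~Ben-Sasson and M.~Sudan, \emph{Short PCPs with polylog query complexity}, SIAM J. Comput. 38 (2008), 551--607.

\bibitem{CM} B.~Chazelle and J.~Matou\v sek, \emph{On linear-time deterministic algorithms for optimization problems in fixed dimension}, J. Algorithms 21 (1996), 579--597.

\bibitem{CKL} V.~Cohen-Addad, Karthik C.~S. and E.~Lee, \emph{On approximability of clustering problems without candidate centers}, Proc. SODA 2021.

\bibitem{CF} D.~Conlon and J.~Fox, \emph{Bounds for graph regularity and removal lemmas}, Geom. Funct. Anal. 22 (2012), 1191--1256.

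\bibitem{Din07} I.~Dinur, \emph{The PCP theorem by gap amplification}, J. ACM 54 (2007), Article 12.

\bibitem{Din16} I.~Dinur, \emph{Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover}, ECCC TR16-128 (2016).

\bibitem{FMS} E.~Fischer, A.~Matsliah and A.~Shapira, \emph{Approximate hypergraph partitioning and applications}, SIAM J. Comput. 39 (2010), 3155--3185.

\bibitem{FLZ17} J.~Fox, L.~M.~Lov\'asz and Y.~Zhao, \emph{On regularity lemmas and their algorithmic applications}, Combin. Probab. Comput. 26 (2017), 481--505; with erratum, arXiv:1604.00733.

\bibitem{FLZ19} J.~Fox, L.~M.~Lov\'asz and Y.~Zhao, \emph{A fast new algorithm for weak graph regularity}, Combin. Probab. Comput. 28 (2019), 777--790.

\bibitem{FK} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.

\bibitem{GG} O.~Gabber and Z.~Galil, \emph{Explicit constructions of linear-sized superconcentrators}, J. Comput. System Sci. 22 (1981), 407--420.

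\bibitem{Gil} D.~Gillman, \emph{A Chernoff bound for random walks on expander graphs}, SIAM J. Comput. 27 (1998), 1203--1220.

\bibitem{GGR} O.~Goldreich, S.~Goldwasser and D.~Ron, \emph{Property testing and its connection to learning and approximation}, J. ACM 45 (1998), 653--750.

\bibitem{Gow} W.~T.~Gowers, \emph{Lower bounds of tower type for Szemer\'edi's uniformity lemma}, Geom. Funct. Anal. 7 (1997), 322--337.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci. 63 (2001), 512--530.

\bibitem{IV} T.~Ivan and A.~Vladu, \emph{A faster deterministic weak regularity lemma}, arXiv:2612.09343.

\bibitem{KL} Z.~Karnin and E.~Liberty, \emph{Discrepancy, coresets, and sketches in machine learning}, Proc. COLT 2019.

\bibitem{KRT} Y.~Kohayakawa, V.~R\"odl and L.~Thoma, \emph{An optimal algorithm for checking regularity}, SIAM J. Comput. 32 (2003), 1210--1235.

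\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{MR} P.~Manurangsi and P.~Raghavendra, \emph{A birthday repetition theorem and complexity of approximating dense CSPs}, Proc. ICALP 2017.

\bibitem{MS} G.~Moshkovitz and A.~Shapira, \emph{A short proof of Gowers' lower bound for the regularity lemma}, Combinatorica 36 (2016), 187--194.

\bibitem{PY} C.~H.~Papadimitriou and M.~Yannakakis, \emph{Optimization, approximation, and complexity classes}, J. Comput. System Sci. 43 (1991), 425--440.

\bibitem{Rag} P.~Raghavan, \emph{Probabilistic construction of deterministic algorithms: approximating packing integer programs}, J. Comput. System Sci. 37 (1988), 130--143.

\bibitem{Sz} E.~Szemer\'edi, \emph{Regular partitions of graphs}, Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976), CNRS, Paris, 1978, 399--401.

\bibitem{Tao} T.~Tao, \emph{Szemer\'edi's regularity lemma via random partitions}, blog post, 2009.

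\end{thebibliography}

\end{document}
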